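\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,framed,hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}[definition]{Assumption}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dup}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\TT}{TT}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\Reg}{Reg}
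\setlist[enumerate]{label=\alph*)}

\title{Tolls that Enforce Dynamic Flows in Every Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study time-dependent tolls in dynamic traffic networks and ask: Which flows can be \emph{enforced}, in the sense that every tolled dynamic equilibrium is arbitrarily close to them? The known characterizations of implementability only make a given flow one equilibrium among possibly many, and for several destinations they assume strong duality.

We consider the Vickrey queuing model and the linear edge delay model with any number of sources and destinations, and we assume that no edge leaves a destination. Our main result is that every finitely supported flow is enforceable. The tolls are anonymous, flow-independent and piecewise linear, and they depend on the heterogeneous preferences of the users only through an upper bound on their costs. They can be chosen nonnegative in acyclic networks and, more generally, whenever the routes of the target are shortest for some positive edge lengths. Otherwise we use rebates on some edges. For a single destination, nonnegative step tolls always suffice. As a consequence, such tolls reduce the price of anarchy of multi-commodity dynamic equilibria to $1+\eps$. The tolls of the main result give the same guarantee for the long-run average of any no-regret learning process.

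The proof has two ingredients. The first is an explicit toll that telescopes along each walk into a charge on deviations from a timetable. It restores enough monotonicity to fix the travel times in all equilibria. The second is a purification theorem, which approximates any flow by an almost strict equilibrium of rapidly oscillating tolls.
\end{abstract}

\section{Introduction}

The purpose of a road toll is to change the traffic that actually occurs. For static flows, the classical theory delivers on this. Marginal cost prices make the system optimum an equilibrium~\cite{BMW56}, and anonymous tolls achieve the same for users with different values of time~\cite{CDR03,FJM04,KK04,YH04}. Moreover, for separable and strictly increasing latencies, the tolled equilibrium edge flow is unique. Making a flow \emph{an} equilibrium therefore makes it \emph{the} equilibrium.

For dynamic flows, this last step breaks down. Route costs are not monotone~\cite{MS07}, and equilibria are not unique, neither for several commodities without tolls~\cite{Iryo11} nor for one commodity with tolls~\cite{RSV25}. Tolls that implement an optimal flow may simultaneously implement a far worse one (Example~\ref{ex:weak}). An operator who posts a toll schedule needs a guarantee for all equilibria, and preferably one that requires neither knowledge of the users' preferences nor that they reach an equilibrium at all. We show that such guarantees are possible.

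\subsection{Related Work}

Our starting point is the paper of Graf, Harks and Schwarz~\cite{GHS26}, whose framework and notation we adopt. They call an edge flow implementable if it is induced by some tolled dynamic equilibrium. For heterogeneous users and a general network loading model, they characterize implementability by an infinite dimensional linear program, provided that this program admits strong duality. They establish strong duality for a single destination, finitely supported flows and weighted travel times. They leave open the multi-destination case, as well as the existence of simple tolls for heterogeneous users. In~\cite{GHS25}, the same authors construct multi-destination Vickrey networks in which no nonnegative tolls bound even the price of stability. The efficient flow in their construction leaves a destination.

Frascaria and Olver~\cite{FO22} compute optimal flows and tolls for homogeneous users with a common source and destination and with departure time choice. They distinguish weak enforcement (some equilibrium is optimal) from strong enforcement (all equilibria are). They show that time-varying edge tolls cannot always enforce an optimum strongly and exactly, and they recover strong enforcement by dividing edges into separately tolled lanes. Rosner, Schr\"oder and Vargas Koch~\cite{RSV25} and Graf, Ritter and Vargas Koch~\cite{GRV26} study the structure and long-term behavior of single-commodity equilibria under constant tolls.

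Guarantees for unknown preferences, or for learning users, are usually obtained from tolls that react to the observed flow. For static flows, see Sandholm~\cite{San02} and Brown and Marden~\cite{BM18}. Fixed tolls do not suffice there, see the discussion in~\cite{BM19}. Satsukawa, Wada and Watling~\cite{SWW21} analyze adaptive marginal cost prices for dynamic traffic with atomic users. Our tolls, in contrast, are fixed in advance. We know of no earlier result that controls all equilibria of multi-commodity dynamic networks by tolls of this kind.

\subsection{Our Results}

Every edge follows either the Vickrey queuing model or the linear edge delay model. A toll depends only on the edge and on the time at which it is entered. We write $\dist(g,u)$ for the largest difference between the cumulative inflows of two edge flows $g$ and $u$. A flow is \emph{direct} if its routes are shortest for some positive edge lengths. In an acyclic network, every flow is direct.

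\begin{framed}\noindent
\textbf{Theorem~\ref{thm:main}} (Multi-Destination -- Enforceability):\\
Suppose that no edge leaves a destination. For every finitely supported edge flow $u$ and all $\eps,C>0$, there are continuous piecewise linear tolls with the following properties.
\begin{enumerate}
\item For all private costs of at most $C$ per edge, \emph{every} tolled dynamic equilibrium has an edge flow $g$ with $\dist(g,u)\le\eps$.
\item Equilibria exist whenever these private costs are continuous.
\item Along any sequence of daily flows, the average of $\dist(g,u)$ is at most $\eps$ plus the average regret.
\end{enumerate}
If $u$ is direct, the tolls are nonnegative. Otherwise they may be negative on some edges.
\end{framed}

The equilibrium is in fact essentially unique: all equilibria lie within $\eps$ of one walk flow in the $L^1$-norm. No duality assumption is needed. The hypothesis on destinations can always be met by attaching an exit edge, that is, one further toll point, to each destination. By~\cite{GHS25}, nonnegative tolls cannot enforce all flows in arbitrary networks.

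\begin{framed}\noindent
\textbf{Corollary~\ref{cor:poa}} (Price of Anarchy):\\
Suppose that no edge leaves a destination. For all $\eps,C>0$ there are tolls under which every equilibrium, for all private costs of at most $C$ per edge, has total travel time at most $1+\eps$ times the optimum. The tolls can be chosen nonnegative if the network is acyclic or has a single destination.
\end{framed}

For a single destination, a much simpler argument gives a complete answer for nonnegative tolls in all networks.

\begin{framed}\noindent
\textbf{Theorem~\ref{thm:single}} (Single-Destination -- Characterization):\\
A finitely supported multi-source, single-destination flow is enforceable by nonnegative tolls if and only if it sends no flow out of the destination. In this case, step tolls with two values suffice, and the equilibrium is unique.
\end{framed}

These results have limits. The error $\eps$ cannot be removed (Example~\ref{ex:weak}), and we do not decide which flows are exactly implementable. We treat the two standard edge models, not the general model of~\cite{GHS26}. For several destinations, our tolls are very large and oscillate quickly, and we make no claim about computing them efficiently. Finally, we do not know whether rebates are needed for flows that are not direct.

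\subsection{Technical Contributions}

Let $P^p_w(g,t)$ be the toll paid on walk $w$ when departing at time $t$ under the travel times of $g$. We construct tolls $p$ and one walk flow $\bar h$ such that \emph{every} walk flow $h$, with edge flow $g$, satisfies
\begin{equation}\label{eq:key}
\dup{P^p(g)}{h-\bar h}\ \ge\ \dist(g,u)+\norm{h-\bar h}-\eps .
\end{equation}
Thus, whenever traffic is far from the target, users would on average save tolls by unilaterally moving to their routes in $\bar h$. The deviation $\bar h$ does not depend on $h$. This is what extends the result to no-regret learning, as in Roughgarden's smoothness framework~\cite{Rou15}.

In \textbf{Section~\ref{sec:structure}}, we control travel times. Let $\bar T_e(t)$ be the planned exit time from edge $e$ for entry time $t$. We charge $\varphi(t)-\varphi(\bar T_e(t))$ on each edge of a walk except the last, where we charge $\varphi(t)$. The sum telescopes, so that a user effectively pays $\varphi(T_e(g,t))-\varphi(\bar T_e(t))$ on each edge but the last, where $T_e(g,t)$ is the actual exit time. A fixed schedule thereby acts as a congestion-dependent price. For a suitable concave $\varphi$, this price is strictly monotone on a single edge. Our estimate refines the single-bottleneck monotonicity of Smith and Ghali~\cite{SG90} and is related to Mounce's decay monotonicity~\cite{Mou07}. In a network, monotonicity fails because delays shift later arrival times. However, the error before time $k$ is caused only by deviations before time $k-1$. A hierarchy of weights absorbs it.

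In \textbf{Section~\ref{sec:enforce}}, we control routes, which travel times alone do not determine. We first approximate the target by a flow in which users make noisy choices at each node, as in the Markovian traffic equilibria of Baillon and Cominetti~\cite{BC08}. In the spirit of Harsanyi's purification~\cite{Har73}, we then replace the noise by deterministic, rapidly oscillating tolls. The difficulty is that users foresee these oscillations, and that their reactions change the travel times on the very scale of the oscillations. We let the amplitude decay so fast that foresight is almost worthless. The flow can then be built forward in time. Giving up an arbitrarily small error in order to control all equilibria is also the idea behind virtual implementation~\cite{AM92}.

\subsection{Paper Organization}

Section~\ref{sec:model} contains the model and, as a warm-up, the single-destination case. Section~\ref{sec:structure} constructs the tolls that fix travel times. Section~\ref{sec:enforce} proves~\eqref{eq:key} and its consequences. The proofs of the warm-up and of the basic facts on network loadings are in the appendices.

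\section{Model}\label{sec:model}

Let $(V,E)$ be a finite directed graph with $m=|E|$ edges, where parallel edges are allowed. The edges leaving and entering a node $v$ form the sets $\delta^+(v)$ and $\delta^-(v)$. There is a finite set $I$ of commodities. Commodity $i$ has a source $s_i$, a destination $d_i\ne s_i$ reachable from $s_i$, and an inflow rate $r_i\in L^1_+(\R)$ supported in a bounded subset of $[0,\infty)$. The total volume is $Q=\sum_i\int r_i>0$.

The set $\W_i$ consists of the finite $s_i,d_i$-walks, and $\W$ is the disjoint union of these sets. A walk $w$ has $|w|$ edges, of which $w[j]$ is the $j$-th. For vectors of functions indexed by $\W$, put $\norm h=\sum_w\int|h_w|$ and $\dup fh=\sum_w\int f_wh_w$. We write $a\wedge b=\min\{a,b\}$ and $a_+=\max\{a,0\}$.

\subsection{Dynamic Flows}

\paragraph{Traversal times.} Each edge has a free-flow time $\tau_e>0$ and a service rate $\nu_e>0$. We choose the unit of time so that $\tau_e\ge1$ for all $e$. An inflow rate $g_e\in L^1_+(\R)$ that vanishes on $(-\infty,0)$ determines the cumulative inflow, the exit time and the cumulative outflow
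\[
G_e(t)=\int_{-\infty}^t g_e,\qquad T_e(g,t)=t+\tau_e+\frac{x_e(t)}{\nu_e},\qquad G^-_e(t)=\int_{\{s:\,T_e(g,s)\le t\}}g_e .
\]
Here $x_e$ depends on the type of the edge:
\[
x_e(t)=\begin{cases}
\max_{s\le t}\big(G_e(t)-G_e(s)-\nu_e(t-s)\big)&\text{for a \emph{Vickrey edge}~\cite{Vic69,CCL15}},\\
G_e(t)-G_e^-(t)&\text{for a \emph{linear edge}~\cite{FBSTW93}}.
\end{cases}
\]
Both types may occur in one network. Capital letters always denote cumulative flows, so $U_e$ and $U_e^-$ belong to $u_e$.

\begin{lemma}\label{lem:edge}
For both types of edges, the following statements hold.
\begin{enumerate}
\item $T_e$ is locally absolutely continuous, and $\nu_eT_e'=g_e+\iota_e$ a.e.\ for a function $0\le\iota_e\le\nu_e$. On a Vickrey edge, $\iota_e=0$ a.e.\ on $\{x_e>0\}$. On a linear edge, $\iota_e=\nu_e-(G_e^-)'$. Moreover, $G_e^-$ is $\nu_e$-Lipschitz, $G_e^-(T_e(g,t))=G_e(t)$ and $0\le x_e\le G_e-G_e^-$.
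\item If $t\ge0$ and $|G_e-\tilde G_e|\le a$ on $(-\infty,t]$, then $\nu_e|T_e(g,\cdot)-T_e(\tilde g,\cdot)|\le3(t+1)a$ on $(-\infty,t]$ and $|G_e^--\tilde G_e^-|\le3(t+1)a$ on $(-\infty,t+1]$.
\end{enumerate}
\end{lemma}

\paragraph{Walk flows and edge flows.} A particle that enters $w$ at time $t$ reaches its $j$-th edge at time $A_{w,j}(g,t)$, where $A_{w,1}(g,t)=t$ and $A_{w,j+1}(g,t)=T_{w[j]}(g,A_{w,j}(g,t))$. Note that $A_{w,j}(g,t)\ge t+j-1$. The set of walk flows is
\[
\Lambda=\Big\{h\in L^1_+(\R)^{\W}\ :\ \sum_{w\in\W_i}h_w=r_i\text{ for all }i,\quad \sum_w|w|\int h_w<\infty\Big\},
\]
and $\Lambda_L$ consists of those that use only walks with at most $L$ edges. We say that $h$ induces the edge flow $g$ if
\begin{equation}\label{eq:load}
G_e(t)=\sum_{w\in\W}\ \sum_{j:\,w[j]=e}\ \int_{\{s:\,A_{w,j}(g,s)\le t\}}h_w\qquad\text{for all }e\text{ and }t .
\end{equation}
Finally, $\dist(g,u)=\max_e\sup_t|G_e(t)-U_e(t)|$.

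\begin{lemma}\label{lem:load}\hfill
\begin{enumerate}
\item Every $h\in\Lambda$ induces a unique edge flow $\ell(h)$. For all $g\in\ell(\Lambda)$ we have $T_e(g,t)-t\le D_{\max}:=\max_e(\tau_e+Q/\nu_e)$. The functions $G_e$ and $T_e(g,\cdot)$ have a modulus of continuity $\omega$ that does not depend on $g$ or $e$. It is continuous and nondecreasing with $\omega(0)=0$.
\item $\Lambda_L$ is convex, and it is compact and metrizable in the weak topology of $L^1$. If $h^n\rightharpoonup h$ in $\Lambda_L$, then $\dist(\ell(h^n),\ell(h))\to0$, and the exit and arrival times converge locally uniformly.
\item Let $h^{[n]}$ arise from $h$ by replacing every walk with more than $n$ edges by its first $n$ edges followed by a fixed simple path to the destination. Then $\ell(h^{[n]})=\ell(h)$ on $[0,n]$.
\end{enumerate}
\end{lemma}

Facts of this kind are standard~\cite{CCL15,MW10,ZM00}. We prove both lemmas in Appendix~\ref{app:load}.

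An edge flow $u\in\ell(\Lambda)$ \emph{ends by} $H\in\N$ if $U_e^-(H)=U_e(\infty)$ for all $e$. It is \emph{finitely supported} if it ends by some $H$. It is \emph{direct} if it is induced by a walk flow that uses only $c$-shortest walks, for some $c\in\R^E_{>0}$. If the graph is acyclic, number its nodes topologically and let $c_e$ be the difference of the numbers of the head and the tail of $e$. Then all walks are $c$-shortest, so all flows are direct.

\subsection{Toll-Based Dynamic Equilibria and Enforceability}

A particle that enters $w\in\W_i$ at time $t$ has a private cost $\Psi_w(g,t)\ge0$, which is measurable in $t$. Private costs are \emph{$C$-bounded} if $\Psi_w(g,t)\le C|w|$ for all $g\in\ell(\Lambda)$ and all $t$ in the support of $r_i$. They are \emph{continuous} if each $\Psi_w(\cdot,t)$ is continuous with respect to $\dist$. The main example is the weighted travel time $\gamma_i\cdot(A_{w,|w|+1}(g,t)-t)$ for a value of time $\gamma_i>0$. It is continuous and $C$-bounded for $C=D_{\max}\max_i\gamma_i$. We do not require private costs to be separable over the edges.

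\emph{Tolls} are bounded Borel functions $p_e:[0,\infty)\to\R$. Negative values are rebates, and we say explicitly when tolls are nonnegative. The toll on a walk is
\[
P^p_w(g,t)=\sum_{j\le|w|}p_{w[j]}(A_{w,j}(g,t)).
\]
We abbreviate $(P^p_w(g,\cdot))_w$ by $P^p(g)$, and likewise $\Psi(g)$.

\begin{definition}
A walk flow $h\in\Lambda$ with $g=\ell(h)$ is a \emph{$p$-dynamic user equilibrium} ($p$-DUE) if for all $i$ and almost all $t$, every $w\in\W_i$ with $h_w(t)>0$ minimizes $\Psi_w(g,t)+P^p_w(g,t)$ over $\W_i$. The \emph{regret} of a sequence $h^1,\dots,h^N\in\Lambda$ with edge flows $g^1,\dots,g^N$ is
\[
\Reg=\Big(\sup_{h'\in\Lambda}\frac1N\sum_{n=1}^N\dup{\Psi(g^n)+P^p(g^n)}{h^n-h'}\Big)_+ .
\]
\end{definition}

A $p$-DUE, viewed as a sequence of length one, has regret zero. If every user has average regret at most $R$ against each fixed walk over $N$ days, then $\Reg\le QR$.

\begin{definition}[Enforceability]
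An edge flow $u$ is \emph{enforceable} if for all $\eps,C>0$ there are tolls $p$ with the following property. For all continuous $C$-bounded private costs, a $p$-DUE exists, and every $p$-DUE $h$ satisfies $\dist(\ell(h),u)\le\eps$.
\end{definition}

The next example shows that implementability says little about the outcome, and that the error $\eps$ is needed. The latter effect was observed in~\cite{FO22}.

\begin{example}\label{ex:weak}
Take two parallel Vickrey edges with service rate $1$ and free-flow times $1$ and $H-1$. Let $r=\mathbf 1_{[0,1]}$, so that no queue can form, and let the private cost be the travel time. Under the tolls $p_e(t)=(H-t-\tau_e)_+$, both edges cost $H-t$. These tolls implement the optimum, whose total travel time is $1$. They also implement every other flow, including one with total travel time $H-1$.

Now take the even split as the target. It is an equilibrium only if almost all users are indifferent between the edges, and then every flow is an equilibrium. Hence no tolls make it the only one.
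\end{example}

With a single destination, rapid switching resolves this problem.

\begin{theorem}\label{thm:single}
Suppose that all commodities have the same destination $d$. A finitely supported $u\in\ell(\Lambda)$ is enforceable by nonnegative tolls if and only if $u_e=0$ for all $e\in\delta^+(d)$. In this case, the tolls can be chosen as step functions with finitely many steps and only two values, such that there is exactly one $p$-DUE.
\end{theorem}

The proof is in Appendix~\ref{app:single}. At each node and time, it makes one outgoing edge free and all others prohibitively expensive. This cannot work for several destinations, because users who meet at a node must then be sent in different directions. Anonymous tolls can distinguish them only by what they will pay later, and that depends on future congestion.

\section{Structural Results on Network Loadings}\label{sec:structure}

The following assumption is in force in this section and the next.

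\begin{assumption}\label{ass:sink}
No edge leaves a destination.
\end{assumption}

An edge is \emph{final} if it enters a destination, and \emph{inner} otherwise. Every $w\in\W$ consists of inner edges followed by exactly one final edge.

Throughout this section, we fix $H\in\N$ and $\bar h\in\Lambda$, and we put $\bar u=\ell(\bar h)$ and $\bar T_e=T_e(\bar u,\cdot)$. We think of $\bar T$ as a timetable. For $g\in\ell(\Lambda)$ and $k\in\{0,\dots,H\}$, the deviation from the timetable before time $k$ is
\[
\Delta_{e,k}(g)=\max_{t\in\R}\big|T_e(g,t)\wedge k-\bar T_e(t)\wedge k\big|,\qquad\Delta_k(g)=\max_{e\text{ inner}}\Delta_{e,k}(g),
\]
where an empty maximum is zero. Exit times agree for $t\le0$ and are at least $1$ for $t\ge0$. Hence $0\le\Delta_k(g)\le k$.

\subsection{Deviations of Arrival Times}

\begin{lemma}\label{lem:arrival}
There is a continuous nondecreasing function $\Omega$ with $\Omega(0)=0$ such that
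\[
\big|A_{w,j}(g,t)\wedge k-A_{w,j}(\bar u,t)\wedge k\big|\le\Omega(\Delta_k(g))
\]
for all $g\in\ell(\Lambda)$, $k\le H$, $w\in\W$, $j\le|w|$ and $t\ge0$. For $j>k$, the left side is zero.
\end{lemma}

\begin{proof}
Denote the left side by $b_j$. We have $b_1=0$. For $j>k$, both arrival times are at least $k$, so $b_j=0$. For $j<|w|$, the edge $e=w[j]$ is inner. Since $\bar T_e(s)\wedge k=\bar T_e(s\wedge k)\wedge k$ for all $s$, the triangle inequality gives $b_{j+1}\le\Delta_k(g)+\omega(b_j)$. We can thus take $\Omega=\Omega_H$, where $\Omega_1=0$ and $\Omega_{j+1}(x)=x+\omega(\Omega_j(x))$.
\end{proof}

\subsection{Strict Monotonicity of a Single Edge}

For $k\in\{1,\dots,H\}$, define
\[
\varphi_k(t)=-\tfrac12(k-t)_+^2,\qquad y^k_e(g,t)=\varphi_k(T_e(g,t))-\varphi_k(\bar T_e(t)).
\]
The function $\varphi_k$ is concave and nondecreasing, and it is $k$-Lipschitz on $[0,\infty)$. The function $y_e^k(g,\cdot)$ vanishes outside $(0,k-1)$. It charges for leaving $e$ late and rewards leaving it early.

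\begin{lemma}\label{lem:mono}
For all $g\in\ell(\Lambda)$, $e\in E$ and $k\in\{1,\dots,H\}$,
\[
\int y^k_e(g,t)\,\big(g_e(t)-\bar u_e(t)\big)\dd t\ \ge\ \frac{\nu_e}6\,\Delta_{e,k}(g)^3-2\nu_ek^3\,\Delta_{e,k-1}(g).
\]
\end{lemma}

\begin{proof}
We drop $e$, $g$ and the index of $\varphi_k$ and $y^k$ from the notation, and put $\vartheta=T-\bar T$. By Lemma~\ref{lem:edge}a),
\begin{equation}\label{eq:split}
\int y\,(g-\bar u)=\nu\int y\,\vartheta'+\int y\,(\bar\iota-\iota).
\end{equation}

\emph{The first term.} The function $\Gamma(t)=\int_{\bar T(t)}^{T(t)}\big(\varphi(s)-\varphi(\bar T(t))\big)\dd s$ is absolutely continuous and vanishes outside $(0,k-1)$. Its derivative is $\Gamma'=yT'-\varphi'(\bar T)\,\vartheta\,\bar T'$. Hence
\[
\int y\,\vartheta'=\int\big(\varphi'(\bar T)\,\vartheta-y\big)\,\bar T' .
\]
Put $a=(k-T)_+$, $b=(k-\bar T)_+$ and $f=b-a=T\wedge k-\bar T\wedge k$. Then $\varphi'(\bar T)\vartheta=b\vartheta\ge b(b-a)$ and $y=(b^2-a^2)/2$. The bracket above is therefore at least $f^2/2$.

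Choose $t_0$ with $|f(t_0)|=\Delta:=\Delta_{e,k}$. If $f(t_0)=\Delta$, then monotonicity of $T$ gives $f(t)\ge\bar T(t_0)+\Delta-\bar T(t)$ for all $t\ge t_0$. As $t$ increases from $t_0$, the value $\bar T(t)$ passes through $[\bar T(t_0),\bar T(t_0)+\Delta]$. If instead $f(t_0)=-\Delta<0$, then $T(t_0)+\Delta=\bar T(t_0)\wedge k$. So $\bar T(t)$ passes through $[T(t_0),T(t_0)+\Delta]$ at times $t\le t_0$, and at these times $-f(t)\ge\bar T(t)-T(t_0)$. In both cases, substituting for $\bar T(t)$ yields
\[
\int y\,\vartheta'\ \ge\ \frac12\int f^2\,\bar T'\ \ge\ \frac12\int_0^\Delta s^2\dd s=\frac{\Delta^3}6 .
\]

\emph{The second term on a Vickrey edge.} Almost everywhere on $\{\iota>0\}$, there is no queue under $g$. There we have $T\le\bar T$ and thus $y\le0$. In the same way, $y\ge0$ almost everywhere on $\{\bar\iota>0\}$. The second term of~\eqref{eq:split} is therefore nonnegative.

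\emph{The second term on a linear edge.} Put $O=G^--\bar U^-$. The term equals $\int yO'=-\int_0^{k-1}y'O$. Each of the two monotone functions that make up $y$ varies by at most $k^2/2$ on $[0,\infty)$, so $\int|y'|\le k^2$. It remains to show that $|O|\le2k\nu\Delta'$ on $[0,k-1]$, where $\Delta'=\Delta_{e,k-1}$.

Let $s<k-1-\Delta'$ and write $s=T(t)$. Then $t\le s-1$. The definition of $\Delta'$ gives $\bar T(t)<k-1$ and $|\vartheta(t)|\le\Delta'$. On a linear edge we have $G-\bar U=O+\nu\vartheta$, and so
\[
|O(s)|=\big|G(t)-\bar U(t)+\bar U^-(\bar T(t))-\bar U^-(T(t))\big|\le|O(t)|+2\nu\Delta' .
\]
Since $O=0$ on $(-\infty,0]$, iterating gives $|O(s)|\le2(k-1)\nu\Delta'$. As a difference of two nondecreasing $\nu$-Lipschitz functions, $O$ is $\nu$-Lipschitz. This extends the bound to all $s\le k-1$ at the cost of another $\nu\Delta'$.
\end{proof}

\subsection{Timetable Tolls}

The charge $y_e^k$ depends on the flow, but a fixed schedule can collect it. Define
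\begin{equation}\label{eq:timetable}
p^k_e(t)=\begin{cases}\varphi_k(t)-\varphi_k(\bar T_e(t))&\text{if $e$ is inner},\\ \varphi_k(t)&\text{if $e$ is final}.\end{cases}
\end{equation}
These tolls are continuous and vanish on $[H,\infty)$.

\begin{theorem}\label{thm:timetable}
For all $M,\eta,\eps>0$ there are weights $a_1,\dots,a_H>0$ such that the tolls $p^\circ=\sum_ka_kp^k$ satisfy
\[
\dup{P^{p^\circ}(g)}{h-\bar h}\ \ge\ M\cdot\mathbf 1[\Delta_H(g)>\eps]-\eta\qquad\text{for all }h\in\Lambda\text{ and }g=\ell(h).
\]
\end{theorem}

\begin{proof}
Fix $k$ and write $y_e=y_e^k(g,\cdot)$. The exit time from one edge is the entry time into the next. Regrouping the terms of~\eqref{eq:timetable} therefore gives
\[
P^{p^k}_w(g,t)=\varphi_k(t)+\sum_{j<|w|}y_{w[j]}(A_{w,j}(g,t)).
\]
The first term contributes nothing when paired with $h-\bar h$, since both flows have the same network inflow rates. Applying~\eqref{eq:load} to $(h,g)$ and to $(\bar h,\bar u)$, we obtain
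\begin{align*}
\dup{P^{p^k}(g)}{h-\bar h}={}&\sum_{e\text{ inner}}\int y_e\,(g_e-\bar u_e)\\
&-\sum_w\sum_{j<|w|}\int\Big(y_{w[j]}(A_{w,j}(g,t))-y_{w[j]}(A_{w,j}(\bar u,t))\Big)\,\bar h_w(t)\dd t .
\end{align*}
We have $y_e(s)=y_e(s\wedge(k-1))$, and $y_e$ has modulus of continuity $2k\omega$ on $[0,\infty)$. By Lemma~\ref{lem:arrival} for $k-1$, each difference in the second line is at most $2k\,\omega(\Omega(\Delta_{k-1}(g)))$, and it is zero for $j\ge k$. Together with Lemma~\ref{lem:mono}, this shows
\begin{equation}\label{eq:level}
\dup{P^{p^k}(g)}{h-\bar h}\ \ge\ c_0\,\Delta_k(g)^3-\beta(\Delta_{k-1}(g)),
\end{equation}
where $c_0=\min_e\nu_e/6$ and $\beta(x)=2QH^2\omega(\Omega(x))+2H^3x\sum_e\nu_e$. The function $\beta$ is continuous and nondecreasing, and $\beta(0)=0$.

We choose the weights backwards, starting with $a_H=M/(c_0\eps^3)$. Given $a_{k+1}$, choose $x_k>0$ with $a_{k+1}\beta(x_k)\le\eta/H$, and then $a_k$ with $a_kc_0x_k^3\ge a_{k+1}\beta(H)$. This ensures
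\[
a_kc_0x^3-a_{k+1}\beta(x)\ge-\eta/H\qquad\text{for all }x\in[0,H].
\]
Multiply~\eqref{eq:level} by $a_k$ and sum over $k$. As $\Delta_0(g)=0$, the result is at least $a_Hc_0\Delta_H(g)^3-\eta$.
\end{proof}

\begin{remark}\label{rem:size}
If the rates $r_i$ are bounded, then $\omega$ can be chosen linear, and $\beta(x)\le Bx$ for some $B$. One may then take $a_k=(H/\eta)^2(Ba_{k+1})^3/c_0$. The timetable tolls are thus given by an explicit formula, but this formula is doubly exponential in $H$.
\end{remark}

\section{Enforceability}\label{sec:enforce}

In Sections~\ref{sec:strict} and~\ref{sec:ineq}, we fix a target $u=\ell(h^*)$ that ends by $H$, and we put $L=H+|V|$. We also fix lengths $c\in\R_{\ge0}^E$ for which $h^*$ uses only shortest walks. If $u$ is direct, we take all $c_e$ positive. Otherwise we take $c=0$.

\subsection{Almost Strict Equilibria}\label{sec:strict}

We first find a flow close to $u$ whose routes are, up to a small error, strictly cheapest under its own travel times.

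\begin{lemma}\label{lem:strict}
For every $\eta>0$, there are a walk flow $\bar h\in\Lambda_L$ that uses only $c$-shortest walks and continuous tolls $\pi$ that are constant and nonnegative on $[H,\infty)$, such that $\bar u=\ell(\bar h)$ satisfies $\dist(\bar u,u)\le\eta$ and
\[
\dup{P^\pi(\bar u)}{h-\bar h}\ \ge\ \norm{h-\bar h}-\eta\qquad\text{for all }h\in\Lambda .
\]
\end{lemma}

The proof has three steps. Claim~\ref{cl:fixed} finds base tolls under which users with slightly noisy choices reproduce $u$ approximately. Claim~\ref{cl:pure} replaces the noise by a deterministic function of time. Claim~\ref{cl:margin} adds this function to the tolls and bounds what a user can gain by looking ahead.

\begin{proof}
\emph{Routing rules.} For a destination $d$ and a node $v\ne d$ from which $d$ is reachable, let $\delta^d(v)$ be the set of first edges of $c$-shortest $v,d$-walks. A walk to $d$ is $c$-shortest if and only if it leaves each node $v$ through $\delta^d(v)$. Fix one simple $c$-shortest $v,d$-path for each such pair.

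A \emph{rule} is a family of measurable functions $\mu^d_e:[0,\infty)\to[0,1]$ with $\sum_{e\in\delta^d(v)}\mu^d_e=1$ for all such $d$ and $v$. A particle with destination $d$ that is at $v$ at time $t$ takes $e\in\delta^d(v)$ with probability $\mu^d_e(t)$. If it has not arrived after $H$ edges, it takes the fixed path.

To make this precise, call $w$ a \emph{prefix} of commodity $i$ if it is a proper initial part, possibly empty, of a $c$-shortest walk in $\W_i$ and has fewer than $H$ edges. Let $A_w(g,t)$ be the arrival time at its end node $v$. Let $h_{[w]}$ be the total inflow into the walks of $\W_i$ that begin with $w$. Given $\mu$ and $g$, the equations
\begin{equation}\label{eq:rule}
h_{[we]}(t)=h_{[w]}(t)\,\mu^{d_i}_e(A_w(g,t))\qquad\text{for all prefixes $w$ and all }e\in\delta^{d_i}(v),
\end{equation}
together with the fixed paths, define a walk flow $R(\mu,g)\in\Lambda_L$. For each rule there is exactly one $h$ with $h=R(\mu,\ell(h))$, which we call the flow \emph{generated} by $\mu$. Indeed, the edge flow on $[0,k]$ determines all arrival times up to $k+1$. Together with the rule on $[0,k+1]$, these determine the edge flow on $[0,k+1]$, as in the proof of Lemma~\ref{lem:load}a).

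\emph{The noise amplitude.} For a small parameter $\rho\in(0,1)$, put
\[
\alpha(t)=\rho^{\,1+2^{H+1}(1-2^{-t})},\qquad\kappa=\rho\,\alpha(H).
\]
The function $\alpha$ is decreasing, $\alpha(0)=\rho$, and
\begin{equation}\label{eq:alpha}
\alpha(t+1)^2/\alpha(t)=\rho\kappa\qquad\text{for all }t\ge0 .
\end{equation}

\emph{Noisy choices.} Let $h\in\Lambda_L$ and $g=\ell(h)$. Let $\hat G_e$ be the right side of~\eqref{eq:load} with $h^*$ in place of $h$. This is the cumulative flow obtained by sending $h^*$ through the network with the travel times of $g$, as in the autonomous network loadings of~\cite{GHS26}. Define the base tolls
\[
q_e(t)=\int_{t\wedge H}^H\big(G_e(s)-\hat G_e(s)\big)\dd s .
\]
Let $\Phi^d_v(t)$ be the least total $q$-toll on a $c$-shortest $v,d$-walk entered at time $t$, under the travel times of $g$. In particular, $\Phi_d^d=0$. Only the first $H$ edges of a walk can contribute, so $\Phi^d_v$ is a minimum of finitely many continuous functions. For $e=(v,v')\in\delta^d(v)$ and $\xi\in[0,1]^E$, define the \emph{slack} and the \emph{score}
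\[
S^d_e(t)=q_e(t)+\Phi^d_{v'}(T_e(g,t))-\Phi^d_v(t),\qquad\sigma^d_e(t,\xi)=S^d_e(t)+\alpha(t)\,\xi_e .
\]
Slacks are nonnegative, and at each node and time some slack is zero. For $t\ge H$, the functions $q$, $\Phi$ and $S$ vanish.

Let $\chi^d_e(t,\xi)\in\{0,1\}$ indicate that $e$ has the least score in $\delta^d(v)$, where ties are broken by a fixed order. The selected edge has score at most $\alpha(t)$. The \emph{noisy rule} of $h$ is
\[
\mu^d_e(t)=\int_{[0,1]^E}\chi^d_e(t,\xi)\dd\xi .
\]

\begin{claim}\label{cl:fixed}
There is a flow $h^\rho\in\Lambda_L$ that is generated by its own noisy rule. For any choice of such flows, $\dist(\ell(h^\rho),u)\to0$ as $\rho\to0$.
\end{claim}

\begin{proof}
For $t\le H$ we have
\[
\int_t^H\hat G_e=\sum_w\sum_{j:\,w[j]=e}\int h^*_w(s)\,\big(H-\max\{t,A_{w,j}(g,s)\}\big)_+\dd s .
\]
By Lemma~\ref{lem:load}b), weak convergence of $h$ in $\Lambda_L$ thus implies uniform convergence of $q$, $\Phi$ and $S$. The probabilities $\mu^d_e(t)$ are Lipschitz functions of the numbers $S^d_{e'}(t)/\alpha(t)$, and they are constant for $t\ge H$. Hence they are continuous in $t$ and converge uniformly as well. So $h\mapsto R(\mu,\ell(h))$ is a weakly continuous self-map of $\Lambda_L$. It has a fixed point $h^\rho$ by the Schauder--Tychonoff theorem.

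Let $g=\ell(h^\rho)$. The $q$-toll of a $c$-shortest walk of commodity $i$ equals $\Phi^{d_i}_{s_i}(t)$ plus the sum of its slacks. Under $h^\rho$, this sum is at most $H\rho$. Under $h^*$, it is nonnegative. By Fubini's theorem,
\[
\sum_e\int_0^H(G_e-\hat G_e)^2=\dup{P^q(g)}{h^\rho-h^*}\le QH\rho .
\]
Thus the base tolls of $h^\rho$ tend to zero as $\rho\to0$. Let $h^0$ be a weak accumulation point of the $h^\rho$. Its base tolls vanish. Since $\hat G_e$ is right-continuous, $\ell(h^0)$ solves~\eqref{eq:load} for $h^*$ at all $t<H$. The solution is determined forward in time, so $\ell(h^0)=u$ on $[0,H]$. At time $H$ the network is then empty, and no flow enters later. Hence $\ell(h^0)=u$, and Lemma~\ref{lem:load}b) proves the claim.
\end{proof}

From now on, $\rho$ is fixed, and $q,\Phi,S,\sigma,\chi,\mu$ belong to $h^\rho$. Let $\gap^d_v(t,\xi)$ be the difference between the second smallest and the smallest score in $\delta^d(v)$. It is $\infty$ if this set has only one edge. Put
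\[
f^d_v(t,\xi)=\big(2\kappa+H\alpha(t+1)-\gap^d_v(t,\xi)\big)_+ .
\]
For uniformly random $\xi$, two given scores are within $x$ of each other with probability at most $2x/\alpha(t)$. So the gap is at most $x$ with probability at most $m^2x/\alpha(t)$. For $t\le H$, we get from~\eqref{eq:alpha} that
\begin{equation}\label{eq:gap}
\int_{[0,1]^E}f^d_v(t,\xi)\dd\xi\ \le\ \frac{m^2\,(2\kappa+H\alpha(t+1))^2}{\alpha(t)}\ \le\ m^2(8+2H^2)\,\rho\kappa .
\end{equation}

\emph{Deterministic choices.} Consider a continuous function $\xi:[0,\infty)\to[0,1]^E$ that vanishes on $[H,\infty)$. Its \emph{pure rule} equals $\chi^d_e(t,\xi(t))$ for $t<H$ and $\mu^d_e(t)$ for $t\ge H$. In the generated flow $h$, let $b_w$ be the rate at which particles arrive at the end of a prefix $w$. Formally, $b_w$ is the density of the image of $h_{[w]}(t)\dd t$ under $A_w(\ell(h),\cdot)$. It exists because this image measure is dominated by a network inflow or by an edge outflow. Note that $\sum_w\int b_w\le QH$.

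\begin{claim}\label{cl:pure}
For every $n\in\N$, there is such a function $\xi^n$ whose pure rule generates a flow $h^n$ with
\begin{equation}\label{eq:equi}
\Big|\int_0^sb_w(t)\Big(F(t,\xi^n(t))-\int_{[0,1]^E}F(t,\xi)\dd\xi\Big)\dd t\Big|\le\frac1n
\end{equation}
for all prefixes $w$, all $s\in[0,H]$ and all functions $F$ among the $\chi^d_e$ and $f^d_v$. Moreover, $h^n\rightharpoonup h^\rho$.
\end{claim}

\begin{proof}
Let $\zeta:\R\to[0,1]^E$ be continuous and $1$-periodic with $\zeta(0)=0$, and let it map the Lebesgue measure on $[0,1]$ to the Lebesgue measure on the cube. A Hilbert curve, traversed forward and then backward, has these properties. We set $\xi^n(t)=\zeta(N_kt)$ on $[k,k+1]$, and we choose the integers $N_0,\dots,N_{H-1}$ in this order. The function $\xi^n$ vanishes at all integers, so it is continuous.

All travel times are at least $1$. Once $N_0,\dots,N_{k-1}$ are fixed, the rates $b_w$ on $[k,k+1]$ are therefore fixed too. As $N\to\infty$, the image of $b_w(t)\dd t$ on $[k,k+1]$ under $t\mapsto(t,\zeta(Nt))$ converges weakly to the product measure $b_w(t)\dd t\dd\xi$. For continuous test functions of product form, this is the Riemann--Lebesgue lemma for periodic functions, and such functions span a dense subspace. Each $F$ is bounded and continuous outside the set of ties, which is null for the product measure. By the portmanteau theorem, the integral in~\eqref{eq:equi}, taken over $[k,s]$, tends to zero for each $s\in[k,k+1]$. The convergence is uniform in $s$, because the integrands are dominated by a multiple of $b_w$. There are finitely many $w$ and $F$, so some $N_k$ makes all these integrals at most $1/(nH)$ in absolute value. This gives~\eqref{eq:equi}.

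Let $g^n=\ell(h^n)$. The map $A_w(g^n,\cdot)$ is nondecreasing, and its level sets carry no $h^n_{[w]}$-mass. Also, the pure rule equals $\mu$ from time $H$ on. Thus~\eqref{eq:equi} for $F=\chi^{d_i}_e$ can be rewritten in terms of departure times as
\[
\Big|\int_0^s\Big(h^n_{[we]}(t)-h^n_{[w]}(t)\,\mu^{d_i}_e(A_w(g^n,t))\Big)\dd t\Big|\le\frac1n\qquad\text{for all }s\ge0 .
\]
Let $h^\infty$ be a weak accumulation point of the $h^n$. The rule $\mu$ is continuous, so Lemma~\ref{lem:load}b) allows us to pass to the limit. We obtain~\eqref{eq:rule} for $h^\infty$ and $\ell(h^\infty)$. Hence $h^\infty$ is the flow generated by $\mu$, which is $h^\rho$.
\end{proof}

Put $\bar h=h^n$ and $\bar u=\ell(h^n)$, and define
\[
\pi_e(t)=q_e(t)+\alpha(t)\,\xi^n_e(t)+Kc_e .
\]
The first two terms vanish on $[H,\infty)$, so their total along a walk is bounded independently of the walk and of $n$. The $c$-length of a walk that is not shortest exceeds the shortest length by at least a positive constant. We can therefore fix $K\ge0$ such that every walk that is not $c$-shortest has a $\pi$-toll at least $2\kappa$ above that of every $c$-shortest walk of the same commodity. In what follows, $o(1)$ refers to $n\to\infty$ with $\rho$ fixed, and it is uniform in all walks, departure times and $h$.

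\begin{claim}\label{cl:margin}
For all $h\in\Lambda$,
\[
\frac1\kappa\dup{P^\pi(\bar u)}{h-\bar h}\ \ge\ \norm{h-\bar h}-2m\dist(\bar u,u)-QHm^2(8+2H^2)\rho-o(1).
\]
\end{claim}

\begin{proof}
Fix a commodity $i$ with destination $d$, and a departure time $t\in[0,H)$. For a $c$-shortest $w\in\W_i$, let $\Sigma(w)$ be the sum of the scores $\sigma^d_{w[j]}(s,\xi^n(s))$ at the entry times $s=A_{w,j}(\bar u,t)$. Entry times $s\ge H$ contribute zero. By Claim~\ref{cl:pure}, the exit times of $\bar u$ converge to those of $\ell(h^\rho)$ uniformly on $[0,H]$. The functions $\Phi^d_v$ are uniformly continuous. Telescoping the slacks therefore gives
\begin{equation}\label{eq:scores}
P^\pi_w(\bar u,t)=\Phi^d_{s_i}(t)+K\sum_jc_{w[j]}+\Sigma(w)+o(1).
\end{equation}
The first two terms are the same for all $c$-shortest $w\in\W_i$.

Follow the pure rule from $s_i$ at time $t$ until $d$ is reached or the time is at least $H$. Call the resulting walk $\bar w$. Let $t_1,t_2,\ldots<H$ be its entry times, and let $\gap_j$ and $f_j$ be the values of $\gap^d_v$ and $f^d_v$ at its $j$-th node $v$ and the point $(t_j,\xi^n(t_j))$. All walks of commodity $i$ that $\bar h$ uses at time $t$ begin with $\bar w$. All $c$-shortest walks that begin with $\bar w$ have the same total score $\bar\Sigma$.

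Let $w\in\W_i$ be a $c$-shortest walk that does not begin with $\bar w$. It first differs from $\bar w$ in some position $j\le|\bar w|$. There its score is larger by at least $\gap_j$. Its later scores are nonnegative, while each later score of $\bar w$ is at most $\alpha(t_j+1)$. Hence
\[
\Sigma(w)-\bar\Sigma\ \ge\ \gap_j-H\alpha(t_j+1)\ \ge\ 2\kappa-f_j .
\]
Let $\theta_i(t)$ be the total rate at which $h$ sends commodity $i$ into walks that do not begin with $\bar w$. By the last inequality, \eqref{eq:scores} and the choice of $K$,
\begin{equation}\label{eq:pointwise}
\sum_{w\in\W_i}P^\pi_w(\bar u,t)\,\big(h_w(t)-\bar h_w(t)\big)\ \ge\ 2\kappa\,\theta_i(t)-r_i(t)\Big(\sum_jf_j+o(1)\Big).
\end{equation}

If $\bar w$ ends in $d$, then $\bar h$ uses only $\bar w$, and $\sum_{w\in\W_i}|h_w(t)-\bar h_w(t)|=2\theta_i(t)$. Otherwise this sum is at most $2r_i(t)$. Particles of the second kind enter no final edge before time $H$. Their volume is thus at most $Q-\sum_{e\text{ final}}\bar U_e(H)\le m\dist(\bar u,u)$. It follows that
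\[
\sum_i\int2\theta_i\ \ge\ \norm{h-\bar h}-2m\dist(\bar u,u).
\]
Next, the sum over $i$ of the integrals of $r_i(t)\sum_jf_j$ equals $\sum_w\int_0^Hb_w(s)f^d_v(s,\xi^n(s))\dd s$. Here $w$ runs over all prefixes, and $v$ and $d$ are the end node and the destination belonging to $w$. By~\eqref{eq:equi} and~\eqref{eq:gap}, this is at most $QHm^2(8+2H^2)\rho\kappa+o(1)$. Integrating~\eqref{eq:pointwise} and summing over $i$ proves the claim.
\end{proof}

Choose first $\rho$ small and then $n$ large. By Claims~\ref{cl:fixed} and~\ref{cl:pure}, we can make $\dist(\bar u,u)$ and the total error in Claim~\ref{cl:margin} at most $\eta$. The lemma then holds for $\bar h$ and $\pi/\kappa$.
\end{proof}

\subsection{The Enforcement Inequality}\label{sec:ineq}

Lemma~\ref{lem:strict} evaluates tolls under the planned travel times. The timetable tolls allow us to replace these by the actual travel times. One further toll discourages users from circling after time $H$.

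\begin{theorem}\label{thm:ineq}
For every $\eps>0$ there are tolls $p$ and a walk flow $\bar h\in\Lambda_L$ such that
\[
\dup{P^p(g)}{h-\bar h}\ \ge\ \dist(g,u)+\norm{h-\bar h}-\eps\qquad\text{for all }h\in\Lambda\text{ and }g=\ell(h).
\]
The tolls are continuous and piecewise linear with finitely many pieces. On $[H+1,\infty)$ they are constant and at least $1$. If $u$ is direct, they are nonnegative.
\end{theorem}

\begin{proof}
Define $\dist'$ like $\dist$, but with the supremum restricted to $t\le H+1$.

\emph{Late times.} Let $z_e(t)=(t-H)_+\wedge1$ for all edges $e$. Then $\dup{P^z(g)}h\ge\sum_e(G_e(\infty)-G_e(H+1))$, and so $\dist(g,u)\le\dist'(g,u)+\dup{P^z(g)}h$. A walk with at most $L$ edges has $z$-toll at most $L$, and its $z$-toll is zero if it enters its final edge by time $H$. Under $h$, the volume that enters a final edge later is at most $m\dist'(g,u)$. For any $\bar h\in\Lambda_L$, the bound $\bar h_w\le h_w+|h_w-\bar h_w|$ thus gives $\dup{P^z(g)}{\bar h}\le Lm\dist'(g,u)+L\norm{h-\bar h}$. Together,
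\begin{equation}\label{eq:tail}
\dup{P^z(g)}{h-\bar h}\ \ge\ \dist(g,u)-(Lm+1)\dist'(g,u)-L\norm{h-\bar h}.
\end{equation}

\emph{Early times.} There is a constant $K_0\ge0$ such that
\begin{equation}\label{eq:unif}
(Lm+1)\dist'(\ell(h),\ell(h'))\le\eps/4+K_0\norm{h-h'}\qquad\text{for all }h,h'\in\Lambda .
\end{equation}
To see this, note that the truncation $h\mapsto h^{[H+1]}$ maps into $\Lambda_L$, preserves the left side and does not increase $\norm{h-h'}$. So we may assume $h,h'\in\Lambda_L$, where the left side is bounded. If no $K_0$ worked, there would be pairs with $\norm{h-h'}\to0$ and with left side above $\eps/4$. Along a subsequence, both members would converge weakly to the same limit. This contradicts Lemma~\ref{lem:load}b).

\emph{Combining the tolls.} Put $\lambda=K_0+L+1$, and choose $\eta>0$ with $(3\lambda+Lm+1)\eta\le\eps/4$. Take $\bar h$, $\bar u$ and $\pi$ from Lemma~\ref{lem:strict}, and use $\bar u$ as the timetable in Section~\ref{sec:structure}. We have $\pi_e(t)=\pi_e(t\wedge H)$, and $\pi_e$ is uniformly continuous. By Lemma~\ref{lem:arrival}, there are $\eps',M>0$ such that for all $g\in\ell(\Lambda)$, $w\in\W$ and $t\ge0$,
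\[
2Q\,\big|P^\pi_w(g,t)-P^\pi_w(\bar u,t)\big|\ \le\ \eta+M\cdot\mathbf 1[\Delta_H(g)>\eps'].
\]
Take the tolls $p^\circ$ of Theorem~\ref{thm:timetable} for $M$, $\eta$ and $\eps'$. Since $\norm{h-\bar h}\le2Q$, the terms with $M$ cancel, and we obtain
\begin{equation}\label{eq:both}
\dup{P^{\pi+p^\circ}(g)}{h-\bar h}\ \ge\ \norm{h-\bar h}-3\eta .
\end{equation}
Set $p=z+\lambda(\pi+p^\circ)$. We add $\lambda$ times~\eqref{eq:both} to~\eqref{eq:tail}. Then we use $\dist'(g,u)\le\dist'(g,\bar u)+\eta$ and~\eqref{eq:unif} for $h'=\bar h$. This proves the asserted inequality with $\eps/2$ in place of $\eps$. The tolls $p$ are continuous, and on $[H+1,\infty)$ they are constant and at least $1$.

\emph{Sign and shape.} If $u$ is direct, add a multiple of $c$ that makes the tolls nonnegative. As $\bar h$ uses only $c$-shortest walks, this does not decrease $\dup{P^p(g)}{h-\bar h}$. Finally, replace each $p_e$ on $[0,H+1]$ by a piecewise linear interpolation with error at most $\eps/(4Q(H+1))$. A walk enters at most $H+1$ edges before time $H+1$. So $\dup{P^p(g)}{h-\bar h}$ changes by at most $\eps/2$.
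\end{proof}

If $u$ is not direct, the total toll of a walk is still bounded from below. Adding a common constant on all final edges makes the total toll of every trip nonnegative, and it changes no incentives.

\subsection{Equilibria, Learning and the Price of Anarchy}

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass:sink} hold, let $u\in\ell(\Lambda)$ be finitely supported, and let $\eps,C>0$. There are continuous tolls $p$ with finitely many linear pieces, nonnegative if $u$ is direct, and a walk flow $\bar h$, such that the following holds for all $C$-bounded private costs.
\begin{enumerate}
\item Every $p$-DUE $h$ satisfies $\dist(\ell(h),u)+\norm{h-\bar h}\le\eps$.
\item If the private costs are continuous, then a $p$-DUE exists.
\item Every sequence $h^1,\dots,h^N\in\Lambda$ satisfies
\[
\frac1N\sum_{n=1}^N\Big(\dist(\ell(h^n),u)+\norm{h^n-\bar h}\Big)\le\eps+\Reg .
\]
\end{enumerate}
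In particular, $u$ is enforceable.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:ineq} with $\eps/2$, and let $p$ be the resulting tolls multiplied by $\lambda=\max\{1,2CLQ/\eps\}$. Private costs are nonnegative and $\bar h\in\Lambda_L$, so $\dup{\Psi(g)}{h-\bar h}\ge-CLQ$. For every $h\in\Lambda$ with $g=\ell(h)$, we get
\[
\dup{\Psi(g)+P^p(g)}{h-\bar h}\ \ge\ \lambda\big(\dist(g,u)+\norm{h-\bar h}-\eps\big).
\]
Averaging over the sequence gives c). Statement a) is the case $N=1$ and $\Reg=0$.

For b), we use a standard variational argument, cf.~\cite{CCL15,ZM00}. The tolls are bounded, and they are at least $1$ from time $H+1$ on. Hence $P_w^p\ge|w|-O(1)$ uniformly in $g$ and $t$, whereas simple paths have bounded total cost. So there is an $L'\ge|V|$ such that walks with more than $L'$ edges are always more expensive than simple paths.

On $\Lambda_{L'}\times\Lambda_{L'}$, put $J(h,h')=\dup{\Psi(\ell(h))+P^p(\ell(h))}{h-h'}$. This function is affine in $h'$, and $J(h,h)=0$. It is weakly continuous in $h$ by Lemma~\ref{lem:load}b), the bounds $h_w\le r_i$ and dominated convergence. Ky Fan's inequality~\cite{Fan72} states that for such a function on a compact convex set, there is an $h$ with $J(h,h')\le0$ for all $h'$. Let $h'$ send every particle along a cheapest walk under $\ell(h)$. Then $J(h,h')\le0$ shows that $h$ is a $p$-DUE.
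\end{proof}

The total travel time of $g=\ell(h)$ is
\[
\TT(g)=\sum_w\int\big(A_{w,|w|+1}(g,t)-t\big)h_w(t)\dd t=\sum_e\int_0^\infty(G_e-G_e^-),
\]
and $\OPT=\inf_{g\in\ell(\Lambda)}\TT(g)\ge Q$ is the value of the system optimum.

\begin{corollary}\label{cor:poa}
Let Assumption~\ref{ass:sink} hold and let $\eps,C>0$. There are tolls $p$, nonnegative if the graph is acyclic, and a constant $K$ with the following properties. For all continuous $C$-bounded private costs, a $p$-DUE exists and every $p$-DUE $h$ satisfies
\[
\TT(\ell(h))\le(1+\eps)\OPT .
\]
Moreover, the average total travel time of any sequence of walk flows is at most $(1+\eps)\OPT+K\cdot\Reg$. For a single destination, the statement on equilibria also holds with nonnegative tolls in graphs with cycles.
\end{corollary}

\begin{proof}
We first find a good finitely supported flow. Let $h\in\Lambda$. Particles that arrive by time $n$ under $h$ have the same walk and the same travel time under $h^{[n]}$. Any other particle, with original walk $w$, needs time at most $D_{\max}(|w|+|V|)$ under $h^{[n]}$. By dominated convergence, $\limsup_n\TT(\ell(h^{[n]}))\le\TT(\ell(h))$. So there is a flow $u$ that ends by some $H$ and has $\TT(u)\le(1+\eps/2)\OPT$.

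Let $g\in\ell(\Lambda)$ and $a=(1+3H)\dist(g,u)$. By Lemma~\ref{lem:edge}b), we have $G_e-G_e^-\le U_e-U_e^-+a$ on $[0,H]$. Furthermore,
\[
\int_H^\infty(G_e-G_e^-)\le D_{\max}\big(G_e(\infty)-G_e^-(H)\big)\le D_{\max}\,a .
\]
Hence $\TT(g)\le\TT(u)+K\dist(g,u)$ for $K=m(H+D_{\max})(1+3H)$. Now apply Theorem~\ref{thm:main}, or Theorem~\ref{thm:single} for the last statement, with accuracy $\eps\OPT/(2K)$.
\end{proof}

\section{Conclusions}

We have shown that a fixed, anonymous toll schedule can confine all dynamic equilibria of a multi-commodity network to an arbitrarily small neighborhood of any finitely supported flow, as long as no edge leaves a destination. The operator must know the network and the inflow rates, but needs only an upper bound on the users' costs. In particular, the flows that are implementable by piecewise linear tolls come arbitrarily close to every such target, whether or not the linear program of~\cite{GHS26} admits strong duality.

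Three questions remain open. The first is whether rebates can be avoided for multi-destination flows that are not direct. Our method makes delay costly at all times, and around a cycle this conflicts with nonnegative tolls. The second is how large enforcing tolls must be. Our construction is doubly exponential in the time horizon already for the timetable part (Remark~\ref{rem:size}), and we have no matching lower bound. The third is whether the results extend to models with spillback, in which the exit time of an edge also depends on the flow on other edges.

\appendix

\section{Proof of Theorem~\ref{thm:single}}\label{app:single}

Suppose that tolls are nonnegative and private costs are travel times. A walk that leaves $d$ is then strictly more expensive than its initial part up to the first visit of $d$. So no equilibrium uses $\delta^+(d)$, and the condition is necessary.

For sufficiency, let $u$ end by $H$. We may assume that $d$ is reachable from every node. Fix a spanning tree directed towards $d$, and divide $[0,H)$ into cells of length $1/n$. At every time, we declare exactly one edge at each node $v\ne d$ to be \emph{open}. Let $g$ be the edge flow in which all particles follow the open edges. The open edges and $g$ are defined together, forward in time. During a cell, the open edge is an $e\in\delta^+(v)$ that minimizes $Z_e:=G_e-U_e$ at the start of the cell. From time $H$ on, the open edge is the tree edge.

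Let $a_k=\max_e\sup_{t\le k}|Z_e(t)|$, so that $a_0=0$. Let $k<H$ and $v\ne d$. By flow conservation at $v$ and Lemma~\ref{lem:edge}b), we have for $t\le k+1$ that
\[
\Big|\sum_{e\in\delta^+(v)}Z_e(t)\Big|=\Big|\sum_{e\in\delta^-(v)}\big(G_e^-(t)-U_e^-(t)\big)\Big|\le b:=3mHa_k .
\]
The function $Z_e$ can increase only while $e$ is open. At the start of such a cell, $Z_e\le b$ by minimality, and during the cell it grows by at most $\omega(1/n)$. Thus $Z_e\le b+\omega(1/n)$ on $[0,k+1]$ for all $e\in\delta^+(v)$. The bound on the sum then gives $Z_e\ge-m(b+\omega(1/n))$. On $\delta^+(d)$, both flows vanish. Therefore
\[
a_{k+1}\le m\big(3mHa_k+\omega(1/n)\big),
\]
and $a_H\to0$ as $n\to\infty$. The volume that has not reached $d$ by time $H$ is at most $3mHa_H$, and it enters each edge at most once afterwards. So $\dist(g,u)\le(1+3mH)a_H\le\eps$ for large $n$.

Charge nothing on an edge while it is open, and charge $C(H+|V|)+1$ at all other times. Whatever the travel times are, each particle has exactly one toll-free walk. This walk has at most $H+|V|$ edges, so it is strictly cheaper than every other walk. A walk flow is therefore a $p$-DUE if and only if almost all particles follow the open edges. Exactly one walk flow does so, and its edge flow is $g$.\qed

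\section{Properties of Network Loadings}\label{app:load}

\begin{proof}[Proof of Lemma~\ref{lem:edge}]
We drop the index $e$.

a) Suppose that $g\le\nu T'$ a.e.\ on $(-\infty,t]$. Then $T$ is nondecreasing there, and $g$ vanishes a.e.\ where $T$ is constant. Hence $G^-(T(s))=G(s)$ for $s\le t$, and $G^-$ is $\nu$-Lipschitz up to time $T(t)\ge t+1$.

On a Vickrey edge, $x$ is the difference between $G(t)-\nu t$ and its running minimum. So $x$ is locally absolutely continuous. Almost everywhere, $x'=g-\nu$ on $\{x>0\}$ and $x'=0\ge g-\nu$ on $\{x=0\}$. This gives the statement on $\iota=\nu+x'-g$. For $s\le t$ we have $G^-(t)\le G(s)+\nu(t-s)$, which shows $x\le G-G^-$.

On a linear edge, we construct $T$ on $(-\infty,k]$ for $k=0,1,2,\dots$ in turn. If $g\le\nu T'$ up to time $k$, then $G^-$ is determined and $\nu$-Lipschitz up to time $k+1$. So $T$ is determined up to time $k+1$, and there $\nu T'=g+\nu-(G^-)'\ge g$.

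b) Let $o(t)=\sup_{s\le t}|G^-(s)-\tilde G^-(s)|$ and $b(t)=\nu\sup_{s\le t}|T(s)-\tilde T(s)|$. For both types of edges, the definition of $x$ gives $b(t)\le2a+o(t)$. Every time up to $t+1$ has the form $T(s)$ with $s\le t$, and
\[
|G^-(T(s))-\tilde G^-(T(s))|\le|G(s)-\tilde G(s)|+\nu|T(s)-\tilde T(s)| .
\]
Hence $o(t+1)\le a+b(t)\le3a+o(t)$, and the same holds at all earlier times. Since $o=0$ on $(-\infty,1]$, both bounds follow by induction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:load}]
a) Suppose that $g$ is known on $(-\infty,k]$. This determines all arrival times that are at most $k+1$, and hence the right side of~\eqref{eq:load} for $t\le k+1$. That side describes a measure which is dominated by the network inflows plus the edge outflows. By Lemma~\ref{lem:edge}a), it has a density of at most $\bar r:=\sum_ir_i+\sum_e\nu_e$. This extends $g$ uniquely to $(-\infty,k+1]$. The resulting $g$ is integrable because $\sum_w|w|\int h_w<\infty$.

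By~\eqref{eq:load}, $G_e(t)-G_e^-(t)$ is the volume of the particles that are on $e$ at time $t$. So $x_e\le Q$, which gives the bound $D_{\max}$. Finally, $g_e\le\bar r$ and $T_e'\le1+\bar r/\nu_e$. We may therefore take
\[
\omega(x)=x+\Big(1+\max_e\frac1{\nu_e}\Big)\sup_t\int_t^{t+x}\bar r .
\]

b) Only finitely many walks occur in $\Lambda_L$, and $0\le h_w\le r_i$. So $\Lambda_L$ is closed, convex and dominated by an integrable function. It is weakly compact by the Dunford--Pettis theorem, and it is metrizable because $L^1$ is separable.

Let $h^n\rightharpoonup h$ and $g^n=\ell(h^n)$. The functions $g_e^n$ are bounded by $\bar r$ and have a common bounded support. By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence along which $G^n$ converges uniformly to the cumulative inflow of some $\tilde g$. By Lemma~\ref{lem:edge}b), the exit and arrival times converge locally uniformly to those of $\tilde g$. For bounded continuous $f$, we can thus pass to the limit in
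\[
\int fg^n_e=\sum_w\sum_{j:\,w[j]=e}\int f(A_{w,j}(g^n,t))\,h^n_w(t)\dd t .
\]
So $h$ induces $\tilde g$, and $\tilde g=\ell(h)$ by a).

c) No particle enters its $(n+1)$-st edge before time $n$. The construction in a) is therefore the same for $h$ and $h^{[n]}$ on $[0,n]$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AM92} D.~Abreu and H.~Matsushima. Virtual implementation in iteratively undominated strategies: Complete information. \emph{Econometrica} 60, 1992.

\bibitem{BC08} J.-B.~Baillon and R.~Cominetti. Markovian traffic equilibrium. \emph{Mathematical Programming} 111, 2008.

\bibitem{BMW56} M.~Beckmann, C.~B.~McGuire and C.~B.~Winsten. \emph{Studies in the Economics of Transportation}. Yale University Press, 1956.

\bibitem{BM18} P.~N.~Brown and J.~R.~Marden. Optimal mechanisms for robust coordination in congestion games. \emph{IEEE Transactions on Automatic Control} 63, 2018.

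\bibitem{BM19} P.~N.~Brown and J.~R.~Marden. Can taxes improve congestion on all networks? arXiv:1911.10181, 2019.

\bibitem{CDR03} R.~Cole, Y.~Dodis and T.~Roughgarden. Pricing network edges for heterogeneous selfish users. In \emph{Proc.\ STOC}, 2003.

\bibitem{CCL15} R.~Cominetti, J.~Correa and O.~Larr\'e. Dynamic equilibria in fluid queueing networks. \emph{Operations Research} 63, 2015.

\bibitem{Fan72} K.~Fan. A minimax inequality and applications. In \emph{Inequalities III}. Academic Press, 1972.

\bibitem{FJM04} L.~Fleischer, K.~Jain and M.~Mahdian. Tolls for heterogeneous selfish users in multicommodity networks and generalized congestion games. In \emph{Proc.\ FOCS}, 2004.

\bibitem{FO22} D.~Frascaria and N.~Olver. Algorithms for flows over time with scheduling costs. \emph{Mathematical Programming} 192, 2022.

\bibitem{FBSTW93} T.~L.~Friesz, D.~Bernstein, T.~E.~Smith, R.~L.~Tobin and B.~W.~Wie. A variational inequality formulation of the dynamic network user equilibrium problem. \emph{Operations Research} 41, 1993.

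\bibitem{GHS25} L.~Graf, T.~Harks and J.~Schwarz. Are system optimal dynamic flows implementable by tolls? arXiv:2503.07387, 2025.

\bibitem{GHS26} L.~Graf, T.~Harks and J.~Schwarz. Tolls for dynamic equilibrium flows. arXiv:2608.12136, 2026. Preliminary version in \emph{Proc.\ SODA}, 2025.

\bibitem{GRV26} L.~Graf, L.~Ritter and L.~Vargas Koch. Long-term behavior of Nash flows over time with tolls. arXiv:2611.36526, 2026.

\bibitem{Har73} J.~C.~Harsanyi. Games with randomly disturbed payoffs: A new rationale for mixed-strategy equilibrium points. \emph{International Journal of Game Theory} 2, 1973.

\bibitem{Iryo11} T.~Iryo. Multiple equilibria in a dynamic traffic network. \emph{Transportation Research Part B} 45, 2011.

\bibitem{KK04} G.~Karakostas and S.~G.~Kolliopoulos. Edge pricing of multicommodity networks for heterogeneous selfish users. In \emph{Proc.\ FOCS}, 2004.

\bibitem{MW10} F.~Meunier and N.~Wagner. Equilibrium results for dynamic congestion games. \emph{Transportation Science} 44, 2010.

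\bibitem{Mou07} R.~Mounce. Convergence to equilibrium in dynamic traffic networks when route cost is decay monotone. \emph{Transportation Science} 41, 2007.

\bibitem{MS07} R.~Mounce and M.~Smith. Uniqueness of equilibrium in steady state and dynamic traffic networks. In \emph{Transportation and Traffic Theory}. Elsevier, 2007.

\bibitem{RSV25} S.~Rosner, M.~Schr\"oder and L.~Vargas Koch. Nash flows over time with tolls. arXiv:2510.13518, 2025.

\bibitem{Rou15} T.~Roughgarden. Intrinsic robustness of the price of anarchy. \emph{Journal of the ACM} 62, 2015.

\bibitem{San02} W.~H.~Sandholm. Evolutionary implementation and congestion pricing. \emph{Review of Economic Studies} 69, 2002.

\bibitem{SWW21} K.~Satsukawa, K.~Wada and D.~Watling. Dynamic system optimal traffic assignment with atomic users: Convergence and stability. arXiv:2101.00116, 2021.

\bibitem{SG90} M.~J.~Smith and M.~Ghali. The dynamics of traffic assignment and traffic control: A theoretical study. \emph{Transportation Research Part B} 24, 1990.

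\bibitem{Vic69} W.~S.~Vickrey. Congestion theory and transport investment. \emph{American Economic Review} 59, 1969.

\bibitem{YH04} H.~Yang and H.-J.~Huang. The multi-class, multi-criteria traffic network equilibrium and systems optimum problem. \emph{Transportation Research Part B} 38, 2004.

\bibitem{ZM00} D.~Zhu and P.~Marcotte. On the existence of solutions to the dynamic user equilibrium problem. \emph{Transportation Science} 34, 2000.

\end{thebibliography}

\end{document}
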